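\documentclass[prb,11pt]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\trc}{\operatorname{tr}}
\begin{document}

\title{Positive energy in degenerate gravity theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of a lower bound for the Hamiltonian is considered for gravity theories in which the Ostrogradski ghost is removed by degeneracy. No minisuperspace reduction or other symmetry is used. It is shown that every Horndeski theory with smooth coupling functions, positive kinetic terms and a non-negative potential, with or without a scalar Gauss-Bonnet term, obeys a positive energy theorem: weakly coupled asymptotically flat data have $E\ge|P|$, and $E=0$ only for Minkowski space. The proof rests on a spinor identity that is exact in the couplings. For scalar Gauss-Bonnet gravity the weak coupling condition is obtained as one explicit pointwise inequality. Finally we show that some such condition is necessary: for every non-constant Gauss-Bonnet coupling there are smooth solutions of the constraints on $\mathbb{R}^3$ with arbitrarily negative energy.
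\end{abstract}
\maketitle

\section{Introduction}

Higher derivative (HD) terms arise whenever general relativity is treated as an effective theory, and they are widely used in cosmology. A non-degenerate HD Lagrangian leads to a Hamiltonian that is linear in some of the momenta and therefore has no lower bound \cite{ostro}. Degenerate Lagrangians can escape this conclusion, because their constraints may eliminate these momenta. Conditions for this to happen are by now known in considerable generality \cite{chen,langlois,degenerate}. The standard gravitational examples are the Horndeski theories \cite{horndeski,kyy}, among them the theory of a scalar coupled to the Gauss-Bonnet invariant \cite{kanti}.

Paul \cite{paul} proposed to obtain a Hamiltonian bounded from below by solving the second class constraints for the ghost momenta. He applied this prescription to the Einstein-Hilbert action and to a scalar Gauss-Bonnet model, both in the Friedmann minisuperspace, and left a general proof open. Two difficulties stand in the way. The absence of linear momenta is not by itself a lower bound. Moreover, the Hamiltonian of a reparametrisation invariant minisuperspace model vanishes on the constraint surface, so that a bound on it says little \cite{ganz}. The question has a definite meaning in the full field theory with asymptotically flat boundary conditions. There the value of the Hamiltonian on the constraint surface is the ADM energy \cite{regge}, and what is needed is a positive energy theorem.

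For general relativity this theorem was proved by Schoen and Yau \cite{sy} and, with spinors, by Witten \cite{witten,nester,pt}. It assumes the dominant energy condition, which the effective stress tensor of the HD terms violates. The spinor method was extended to scalars with a superpotential in \cite{bt}, and to Lagrangians $P(\phi,X)$ containing first derivatives only in \cite{nozawa,elder}. The authors of \cite{elder} raised the problem of extending it to Galileons. In \cite{gomes} Witten's theorem was used to derive restrictions on the free functions of a subclass of Horndeski theories. Very recently it was proved under an averaged energy condition and applied to the non-minimally coupled scalar field \cite{hkp}. For Einstein-Gauss-Bonnet gravity in more than four dimensions there are an argument from supersymmetry \cite{deser}, a theorem for graphs \cite{gww} and a result to first order in the coupling \cite{shiromizu}. The Hamiltonian of scalar Gauss-Bonnet gravity without symmetry was constructed in \cite{julie}. We know of no proof of its positivity, nor of one for general Horndeski theories.

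In this paper we prove that $E\ge|P|$ in all Horndeski theories that are smooth at vanishing scalar gradient and have the usual signs in their two derivative part. No sign or relation is imposed on the HD couplings. The data are required to be weakly coupled, which means that the curvature and the derivatives of the scalar are small at each point compared with the scale set by the couplings. This is the kind of regime in which these theories have a well posed initial value problem \cite{kovacs}. It does not restrict the total energy or the topology, and the data need not be time symmetric. For the Gauss-Bonnet theory the condition is given with explicit constants. We also prove that without any such condition its Hamiltonian is unbounded from below for every non-constant coupling function, including the quadratic one of \cite{paul}. The removal of the Ostrogradski momenta alone therefore cannot yield a lower bound in the full theory.

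The plan of the paper is as follows. In Sec.~II we give the general prescription, which reduces the lower bound to an algebraic property of the constraints. In Sec.~III we apply it to scalar Gauss-Bonnet gravity and construct the data of negative energy. In Sec.~IV we treat the general Horndeski theory. Sec.~V contains our conclusions.

\section{Hamiltonians with a lower bound: general prescription}

We use the signature $(-+++)$ and set $G=c=1$. The initial data are a metric $h$, an extrinsic curvature $K_{ij}=\nabla_i n_j$, a scalar $\phi$ and its normal derivative $\dot\phi$, all smooth, on a connected oriented three-manifold $\Sigma$ without boundary. Latin indices refer to an orthonormal frame on $\Sigma$, the index $0$ refers to the unit normal $n$, and $D$ is the Levi-Civita connection of $h$. Outside a compact set $\Sigma$ consists of finitely many asymptotically flat ends, in each of which
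\begin{equation}
h_{ij}-\delta_{ij},\ \phi-\phi_\infty=O(r^{-\tau}),\qquad K_{ij},\ \dot\phi=O(r^{-1-\tau}),\qquad \tau>\tfrac12 , \label{falloff}
\end{equation}
with one more power of $1/r$ for each derivative. Other matter may be present, with energy and momentum densities $\rho\ge|J|$. The scalar has a potential $V\ge0$, and $V(\phi)$ and $\rho$ are assumed integrable. In the theories below the constraints then differ from the vacuum Einstein constraints by integrable terms, none of which is linear in the decaying metric and scalar perturbations. The surface terms of the Hamiltonian are therefore the ADM energy $E$ and momentum $P_a$, and they are finite.

The constraints contain the spacetime curvature only through the Gauss and Codazzi combinations
\begin{equation}
F_{ia}=\tfrac14\epsilon_{ijk}\epsilon_{abc}\big({}^{(3)}R_{jkbc}+2K_{jb}K_{kc}\big),\qquad
B_{ia}=\tfrac12\epsilon_{ijk}R^{0}{}_{ajk}=\epsilon_{ijk}D_jK_{ka}.
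\end{equation}
With the Pauli matrices $\sigma_a$ and $\sigma^\mu=(1,\sigma_a)$ we define
\begin{equation}
W_i=(F_{ia}-\ii B_{ia})\sigma_a,\qquad \Phi=\dot\phi+\sigma_aD_a\phi,\qquad M=V+4\pi(\rho-J_a\sigma_a)\ge0 .
\end{equation}
For a two-component spinor field $\psi$ we put
\begin{equation}
\xi^\mu=\psi^\dagger\sigma^\mu\psi,\qquad \chi_i=\nabla_i\psi=D_i\psi+\tfrac12K_{ia}\sigma_a\psi,\qquad \lambda=\Phi\psi .
\end{equation}
Here $\nabla_i$ is the Sen connection \cite{sen}, and $\lambda$ is the analogue of the supersymmetry variation of a spin one-half field, as in \cite{bt}. On a matrix $A=A_\mu\sigma^\mu$ the connection acts by $\nabla_iA=D_iA-\frac12K_{ia}(\sigma_aA+A\sigma_a)$, so that the Leibniz rule holds for $\psi_1^\dagger A\psi_2$. Further spatial indices are differentiated with $D$. Commuting derivatives and using the symmetry of $K$ gives
\begin{equation}
\epsilon_{ijk}\nabla_j\chi_k=\tfrac{\ii}{2}W_i\psi,\qquad
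\epsilon_{ijk}\nabla_j\nabla_kA=\tfrac{\ii}{2}(W_i^\dagger A-AW_i),\qquad
\epsilon_{ijk}\nabla_j\sigma_k=0 . \label{comm}
\end{equation}
The vector $N^i=\re(\ii\epsilon_{ijk}\psi^\dagger\sigma_j\chi_k)$ therefore satisfies the Witten-Nester identity
\begin{equation}
D_iN^i=|\chi|^2-|\sigma_i\chi_i|^2+\tfrac12\re(\psi^\dagger\sigma_iW_i\psi). \label{WN}
\end{equation}
If $\psi$ has constant components in an end, the flux of $N^i$ through large spheres in that end tends to $4\pi(E\xi^0_\infty-P_a\xi^a_\infty)$ \cite{witten,nester,pt}. These facts do not depend on the field equations.

\subsection{Bounding the Hamiltonian using the constraints}

The last term of (\ref{WN}) is $\frac12G_{\mu\nu}n^\mu\xi^\nu$, and in a HD theory it has no sign. Our prescription is to use the constraints to rewrite (\ref{WN}), for every smooth $\psi$, as
\begin{equation}
D_i(N^i+Z^i)=Q(\chi,\lambda)+\psi^\dagger M\psi , \label{master}
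\end{equation}
subject to two conditions.
\begin{itemize}
\item[(a)] \textit{The correction carries no flux.} The vector $Z^i$ is a quadratic form in $(\psi,\chi)$, and it is $o(r^{-2})$ when $\psi$ is bounded and $\chi=O(r^{-1-\tau})$.
\item[(b)] \textit{The bulk term is positive in the Witten gauge.} At each point $Q$ is a Hermitian form in $(\chi,\lambda)\in\mathbb{C}^6\oplus\mathbb{C}^2$, positive definite on the subspace $\sigma_i\chi_i=0$. It depends continuously on the point, and in each end it tends to $|\chi|^2-|\sigma_i\chi_i|^2+\frac12k_\infty|\lambda|^2$ with $k_\infty>0$.
\end{itemize}
It is essential that $Q$ contains neither $\psi$ itself nor derivatives of $\chi$ and $\lambda$. Terms of either kind could not be absorbed pointwise, however small their coefficients.

\medskip\noindent\textbf{Lemma.} \textit{If (\ref{master}) holds with (a) and (b), then $E\ge|P|$ in every end. If $E=0$ in some end, then $\phi$ is constant, $\dot\phi=V=\rho=0$, and $(\Sigma,h,K)$ is a slice of Minkowski space.}
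\medskip

The proof follows the pattern of \cite{pt,bc}. Write $\mathcal{D}=\sigma_i\nabla_i=\sigma_iD_i+\frac12\trc K$, and let $\|\cdot\|$ be the $L^2$ norm. By (b), $Q$ is bounded and uniformly positive on the subspace $\sigma_i\chi_i=0$. Split $\chi_i$ into a part in this subspace and $\frac13\sigma_i\sigma_k\chi_k$. Young's inequality then gives constants $c,C>0$ with $Q+C|\sigma_i\chi_i|^2\ge c(|\chi|^2+|\lambda|^2)$. Integrating (\ref{master}) for $\psi$ of compact support, we find
\begin{equation}
c\big(\|\nabla\psi\|^2+\|\Phi\psi\|^2\big)+\int_\Sigma\psi^\dagger M\psi\le C\|\mathcal{D}\psi\|^2 . \label{coercive}
\end{equation}
Such spinors also obey the weighted Poincar\'e inequality $\|\psi/(1+r)\|\le C'\|\nabla\psi\|$, which needs no energy condition \cite{bc,hkp}. In the ends it is Hardy's inequality, since $rK\to0$, and it extends to the compact part because $\Sigma$ is connected. Let $\mathcal{H}$ be the completion of the smooth compactly supported spinors in the norm $\|\nabla\psi\|$. By (\ref{coercive}), $\mathcal{D}:\mathcal{H}\to L^2$ is injective and has closed range.

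The map is also onto. A spinor $\omega\in L^2$ orthogonal to the range is a smooth solution of $(-\sigma_iD_i+\frac12\trc K)\omega=0$, so $\omega'=\sigma_2\bar\omega$ solves $\mathcal{D}\omega'=0$. Apply (\ref{coercive}) and the Poincar\'e inequality to $\vartheta_n\omega'$, where the cutoff functions $\vartheta_n$ tend to $1$ and $\sup|D\vartheta_n|\to0$. The right hand side is bounded by a constant times $\sup|D\vartheta_n|^2\|\omega'\|^2$, and hence $\omega'=0$.

Now let $\psi_0$ be smooth, equal to a constant $\psi_\infty$ in the chosen end and zero in the others. On the set of smooth compactly supported perturbations of $\psi_0$, the integral of the right hand side of (\ref{master}) equals the flux of $N^i$, by (a). By (\ref{coercive}) this integral is continuous on $\psi_0+\mathcal{H}$. Since $\mathcal{D}\psi_0\in L^2$, there is a unique $\psi\in\psi_0+\mathcal{H}$ with $\mathcal{D}\psi=0$, and for it
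\begin{equation}
4\pi\big(E\xi_\infty^0-P_a\xi^a_\infty\big)=\int_\Sigma\big(Q(\chi,\lambda)+\psi^\dagger M\psi\big)\ge0 . \label{energy}
\end{equation}
As $\xi_\infty$ is an arbitrary future null vector, $E\ge|P|$. If $E=0$, then $\nabla\psi=\Phi\psi=M\psi=0$ for every $\psi_\infty$. We thus have two linearly independent parallel spinors, and being parallel they are independent at every point. It follows that $\Phi=M=0$ and, by (\ref{comm}), that $F=B=0$. The data then solve the vacuum Einstein constraints with $E=0$, and by the equality case of the usual theorem \cite{sy,beig} they are a slice of Minkowski space. This proves the Lemma.

\section{Scalar Gauss-Bonnet gravity}

We consider the action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R-2\partial_\mu\phi\,\partial^\mu\phi-4V(\phi)-\tfrac14f(\phi)\,\mathcal{G}\Big), \label{gb}
\end{equation}
where $\mathcal{G}=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$ and $f$, $V$ are smooth. The model of \cite{kanti}, used in \cite{paul}, has $f\propto\phi^2$ and $V=0$. The metric field equation is \cite{papallo,julie}
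\begin{equation}
-\tfrac14\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\tau}\big(\delta^\rho_\alpha+\nabla_\alpha\nabla^\rho f\big)R_{\beta\gamma}{}^{\sigma\tau}
=2\partial^\mu\phi\,\partial_\nu\phi-\delta^\mu_\nu\big((\partial\phi)^2+2V\big)+8\pi T^\mu{}_\nu .
\end{equation}
With $\dot f=f'\dot\phi$, the components of $\nabla\nabla f$ that are fixed by the data are
\begin{equation}
H_{ia}=D_iD_af-K_{ia}\dot f,\qquad H_{i0}=D_i\dot f-K_{ia}D_af .
\end{equation}
Setting $\mu=0$ we obtain the Hamiltonian and momentum constraints
\begin{align}
(\delta_{ia}+H_{ia})F_{ia}&=\dot\phi^2+|D\phi|^2+2V+8\pi\rho, \label{ham}\\
H_{i0}F_{ia}+\epsilon_{abc}(\delta_{ib}+H_{ib})B_{ic}&=2\dot\phi D_a\phi-8\pi J_a . \label{mom}
\end{align}

\subsection{Constructing the positive Hamiltonian}

Let $U=f'\Phi$, so that $\nabla_iU=H_{i0}+H_{ia}\sigma_a$. Multiplying out the Pauli matrices, we see that (\ref{ham}) and (\ref{mom}) are the coefficients of $\xi^0$ and $\xi^a$ in
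\begin{equation}
\re\big(\psi^\dagger(\sigma_i+\nabla_iU)W_i\psi\big)=|\lambda|^2+2\psi^\dagger M\psi . \label{gbcons}
\end{equation}
From (\ref{comm}) we compute two divergences,
\begin{align}
D_i\re\big(\ii\epsilon_{ijk}\psi^\dagger(\nabla_jU)\chi_k\big)
&=\ii\epsilon_{ijk}\chi_i^\dagger(\nabla_jU)\chi_k
-\tfrac12\re\big(\psi^\dagger(W_k^\dagger U-UW_k)\chi_k\big)\nonumber\\
&\quad+\tfrac12\re\big(\psi^\dagger(\nabla_iU)W_i\psi\big), \label{div1}\\
D_i\big(\ii\epsilon_{ijk}\chi_j^\dagger U\chi_k\big)
&=-\ii\epsilon_{ijk}\chi_i^\dagger(\nabla_jU)\chi_k+\re\big(\psi^\dagger W_k^\dagger U\chi_k\big). \label{div2}
\end{align}
The term $\psi^\dagger UW_k\chi_k=f'\lambda^\dagger W_k\chi_k$ is of the type allowed in $Q$. The term $\psi^\dagger W_k^\dagger U\chi_k$ is not, but it cancels when half of (\ref{div2}) is added to (\ref{div1}). So we take
\begin{equation}
Z^i=\re\big(\ii\epsilon_{ijk}\psi^\dagger(\nabla_jU)\chi_k\big)+\tfrac{\ii}{2}\epsilon_{ijk}\chi_j^\dagger U\chi_k ,
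\end{equation}
which satisfies (a), and obtain
\begin{equation}
2D_iZ^i=\re\big(\psi^\dagger(\nabla_iU)W_i\psi\big)+\ii\epsilon_{ijk}\chi_i^\dagger(\nabla_jU)\chi_k+f'\re(\lambda^\dagger W_k\chi_k). \label{gbid}
\end{equation}
Combining this with (\ref{WN}) and (\ref{gbcons}) gives (\ref{master}) with
\begin{equation}
Q=|\chi|^2-|\sigma_i\chi_i|^2+\tfrac12|\lambda|^2+\tfrac{\ii}{2}\epsilon_{ijk}\chi_i^\dagger(H_{j0}+H_{ja}\sigma_a)\chi_k+\tfrac12f'\re(\lambda^\dagger W_k\chi_k). \label{gbQ}
\end{equation}

It remains to estimate the last two terms for $\sigma_i\chi_i=0$. A ring denotes the traceless part, $H_0$ is the vector $H_{i0}$, and all norms are Euclidean. Choose the frame so that $H_{ja}=\mathrm{diag}(h_1,h_2,h_3)$, and put $t_j=|\chi_j|^2$. The coefficient of $h_3$ in $\ii\epsilon_{ijk}\chi_i^\dagger H_{ja}\sigma_a\chi_k$ is
\begin{equation}
-2\re\big((\sigma_1\chi_1)^\dagger\sigma_2\chi_2\big)=t_1+t_2-t_3=|\chi|^2-2t_3,
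\end{equation}
and similarly for $h_1$ and $h_2$. The three vectors $\sigma_1\chi_1,\sigma_2\chi_2,\sigma_3\chi_3$ form a triangle. Heron's formula gives $\sum t_j^2\le\frac12|\chi|^4$, that is, $\sum(t_j-\frac13|\chi|^2)^2\le\frac16|\chi|^4$. Hence
\begin{equation}
\ii\epsilon_{ijk}\chi_i^\dagger H_{ja}\sigma_a\chi_k\ge\Big(\tfrac13H_{ii}-\tfrac{2}{\sqrt6}|\mathring H|\Big)|\chi|^2 .
\end{equation}
Taking instead the third axis along $H_0$ shows that $|\epsilon_{ijk}H_{j0}\chi_i^\dagger\chi_k|\le|H_0||\chi|^2$. Finally, the trace of $F$ drops out of $W_k\chi_k$, and the Hilbert-Schmidt norm gives $|W_k\chi_k|^2\le2(|\mathring F|^2+|B|^2)|\chi|^2$. Completing the square in $\lambda$, we arrive at
\begin{equation}
Q\ge\mathcal{A}\,|\chi|^2+\tfrac12\big|\lambda+\tfrac12f'W_k\chi_k\big|^2,
\end{equation}
where
\begin{equation}
\mathcal{A}=1+\frac{H_{ii}}{6}-\frac{|\mathring H|}{\sqrt6}-\frac{|H_0|}{2}-\frac{f'^2}{4}\big(|\mathring F|^2+|B|^2\big). \label{A}
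\end{equation}
Thus (b) holds if $\mathcal{A}>0$, and the Lemma gives our first result.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $f$ be arbitrary, and let data as in Sec.~II solve (\ref{ham}) and (\ref{mom}). If $\mathcal{A}>0$ on $\Sigma$, then $E\ge|P|$ in every end, and $E=0$ only for a slice of Minkowski space with a constant scalar.}
\medskip

This does not follow from the theorem of general relativity. At a point where $\Phi=M=0$, (\ref{ham}) gives $G_{00}=F_{ii}=-H_{ia}F_{ia}$, which has no definite sign however weak the coupling is. Note also that $\mathcal{A}>0$ allows HD terms of order one. In a Friedmann region with Hubble rate $\mathsf{h}$ it reduces to $\mathsf{h}\dot f<2$, with no separate bound on the curvature.

\subsection{Unbounded Hamiltonian at strong coupling}

We next show that the condition on the data cannot be dropped. Let $f$ be non-constant and $V(\phi_\infty)=0$. We take $K=0$, $\dot\phi=0$, no matter, $\phi=\phi(r)$ and
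\begin{equation}
h=\frac{dr^2}{y^2}+r^2d\Omega_2^2,\qquad y^2=1+\frac{\mu(r)}{r},\qquad u(r)=f(\phi(r)).
\end{equation}
In this subsection the subscripts $r$ and $x$ denote derivatives. The constraint (\ref{mom}) holds trivially. The radial and tangential eigenvalues of $F$ are $-\mu/r^3$ and $-(\mu/r)_r/(2r)$, and those of $H$ are $y(yu_r)_r$ and $y^2u_r/r$. So (\ref{ham}) becomes
\begin{equation}
\mu_r+y\Big(\frac{\mu yu_r}{r}\Big)_r+r^2\big(y^2\phi_r^2+2V\big)=0 , \label{radial}
\end{equation}
or, written as an equation for $\mu$,
\begin{equation}
\Big[1+\frac{u_r}{r}\Big(1+\frac{3\mu}{2r}\Big)\Big]\mu_r+\mu\Big(1+\frac\mu r\Big)\Big(\frac{u_r}{r}\Big)_r-\frac{\mu^2u_r}{2r^3}+r(r+\mu)\phi_r^2+2r^2V=0 . \label{mueq}
\end{equation}
In a central region we prescribe $\mu$ and solve for $\phi$. Outside it we do the opposite.

\textit{The central region.} Let $\phi_0$ be a value with $f'(\phi_0)\neq0$, to be chosen later. Fix a smooth function $a(r)>0$ on $(0,2]$ with $a=r$ for $r\le1$ and $a(2)<\frac18$. For a large number $\Lambda$ put $\mu=\Lambda ra^2$, $s=(a^2+1/\Lambda)^{1/2}$ and $z=\Lambda a^2su_r$. Then (\ref{radial}) is the system
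\begin{equation}
z_r=-\frac1s\Big[(ra^2)_r+\frac{2r^2V}{\Lambda}+\frac{r^2z^2}{\Lambda^2a^4f'^2}\Big],\qquad \phi_r=\frac{z}{\Lambda a^2sf'} . \label{core}
\end{equation}
For $r\le1$ the metric is that of hyperbolic space, and the constraint is the semilinear elliptic equation $D_iD_iu=-3-(|Du|^2/f'^2+2V)/\Lambda$. Near the origin its radial integral form has a solution with $\phi(0)=\phi_0$, by the contraction principle. This solution is smooth by elliptic regularity, and $z=O(r^3)$.

Choose $A$ with $\int_0^r|(ra^2)_r|a^{-1}dr\le Ar^2$ on $[0,2]$, and a compact interval around $\phi_0$ on which $f'\ne0$. Suppose that up to some radius $\phi$ lies in this interval and $|z|\le(A+1)r^2$. Since $s\ge a$ and $a/r$ is bounded away from zero, the last two terms in the bracket contribute $O(r/\Lambda)$ to $z_r$. Hence $|z|\le(A+O(1/\Lambda))r^2$. Since $s\ge\Lambda^{-1/2}$, we also have $\phi_r=O(\Lambda^{-1/2})$. For large $\Lambda$ both suppositions are strictly improved, and the solution extends to $r=2$. As $\Lambda\to\infty$ we have $\phi\to\phi_0$ and, by dominated convergence,
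\begin{equation}
z\to-\int_0^r\frac{(ra^2)_r}{a}\,dr=\int_0^ra\,dr-2ra .
\end{equation}
The limit is negative at $r=1$ and positive at $r=2$. So $\phi_r$ vanishes at some $r_*\in(1,2)$. We put $\phi_1=\phi(r_*)$.

\textit{Making the scalar constant.} Let $0\le\vartheta(x)\le1$ be smooth on $[1,2]$, equal to $1$ near $x=1$ and to $0$ near $x=2$. On $[r_*,r_*+\varepsilon]$ replace $\phi$ by $\phi_1+\vartheta(1+(r-r_*)/\varepsilon)(\phi-\phi_1)$, and determine $\mu$ from (\ref{mueq}). At fixed $\Lambda$ the new scalar has first derivative $O(\varepsilon)$ and second derivative $O(1)$. The square bracket in (\ref{mueq}) is then $1+O(\varepsilon)$, and $\mu$ changes by $O(\varepsilon)$. By uniqueness the new solution agrees with the old one where $\vartheta=1$, so the data stay smooth. For small $\varepsilon$ we reach, at a radius less than $2$, a constant scalar $\phi_1$ and a value $\mu_*$ of $\mu$ which tends to infinity with $\Lambda$.

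\textit{Returning to the vacuum.} For a small $\delta>0$ put $L=(\delta\mu_*)^{1/3}$, $r=Lx$ and $\mu=\mu_*m$. Keep $\phi=\phi_1$ up to $x=1$. There $\mu_r=-2r^2V(\phi_1)$, so $m=1+O(\delta)$. For $1\le x\le2$ take $\phi=\phi_\infty+(\phi_1-\phi_\infty)\vartheta(x)$. As $\Lambda\to\infty$, the coefficients of (\ref{mueq}), multiplied by $L/\mu_*$, converge uniformly to those of
\begin{equation}
\Big(1+\frac{3u_xm}{2\delta x^2}\Big)m_x+\frac{m^2}{\delta}\Big[\frac1x\Big(\frac{u_x}{x}\Big)_x-\frac{u_x}{2x^3}\Big]+x\phi_x^2\,m+2\delta x^2V=0, \label{limit}
\end{equation}
with $\phi_1$ replaced by $\phi_0$.

We now choose $\phi_0$. The largest interval containing $\phi_\infty$ on which $f$ is constant (possibly one point) has a finite endpoint $\phi_e$. There are values $\phi_0$ arbitrarily close to $\phi_e$ with $f'(\phi_0)\ne0$, and as $\phi_0\to\phi_e$ the function $u(x)$ tends to a constant in $C^2$. For any $\delta$ we can therefore arrange that $|\phi_0-\phi_e|\le1$ and $|u_x|+|u_{xx}|\le\delta^2$. Then (\ref{limit}) and its initial value differ by $O(\delta)$ from $m_x=-x\phi_x^2m$, $m(1)=1$. The solution of this last problem lies between $1$ and some $m_0>0$ that is independent of $\delta$ and $\phi_0$. We fix a small $\delta$, then $\phi_0$, and let $\Lambda$ grow. By continuous dependence, (\ref{mueq}) has a solution on $1\le x\le2$ with $m\ge m_0/2$.

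For $x\ge2$ we have $\phi=\phi_\infty$ and $\mu$ is constant. This is the Schwarzschild slice with $E=-\mu/2\le-m_0\mu_*/4$, which tends to $-\infty$. We have proved the following.

\medskip\noindent\textbf{Theorem 2.} \textit{For every non-constant $f$ and every $V$ with $V(\phi_\infty)=0$, the constraints (\ref{ham}) and (\ref{mom}) without matter have smooth complete solutions on $\mathbb{R}^3$, exactly Schwarzschild outside a ball, with arbitrarily negative energy.}
\medskip

For constant $f$ we have $\mathcal{A}=1$. So, for $V\ge0$, the Hamiltonian of (\ref{gb}) is bounded from below on the whole constraint surface if and only if the Gauss-Bonnet term is topological.

\section{General Horndeski theory}

With $X=-\frac12(\partial\phi)^2$ and $p_\alpha^\rho=\nabla_\alpha\nabla^\rho\phi$, we now take $S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\mathcal{L}$, where
\begin{equation}
\mathcal{L}=G_2+G_3\Box\phi+G_4R+G_{4X}\delta^{\alpha\beta}_{\rho\sigma}p_\alpha^\rho p_\beta^\sigma
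+G_5G^{\alpha}{}_{\rho}\,p_\alpha^\rho-\tfrac16G_{5X}\delta^{\alpha\beta\gamma}_{\rho\sigma\tau}p_\alpha^\rho p_\beta^\sigma p_\gamma^\tau-\tfrac14f(\phi)\mathcal{G}. \label{horn}
\end{equation}
The $G_n(\phi,X)$ are smooth near $X=0$, and the subscripts $\phi$ and $X$ denote derivatives. The Gauss-Bonnet term is kept separate because its Horndeski form involves $\log|X|$. Our only other assumptions concern the two derivative part of the action:
\begin{equation}
G_4(\phi,0)=1,\qquad V=-\tfrac14G_2(\phi,0)\ge0,\qquad k=\tfrac14\big(G_{2X}+2G_{3\phi}\big)(\phi,0)>0 . \label{signs}
\end{equation}
The first is the choice of the Einstein frame. If $G_4(\phi,0)$ is any positive function it is reached by a conformal rescaling, which preserves the Horndeski class \cite{bettoni}, and our statements then refer to the rescaled metric.

It is convenient to use differential forms, as was done for these Lagrangians in \cite{ezquiaga}. Let $e^i$ be the coframe on $\Sigma$. Let $\theta_0,\dots,\theta_3$ stand for the Lorentz frame, and let all $e^i$ and $\theta_\mu$ anticommute with each other. Put $S_i=\frac12\epsilon_{ijk}e^je^k$ and $\hat\theta_a=\frac12\epsilon_{abc}\theta_b\theta_c$. With $\nabla$ the covariant exterior derivative on $\Sigma$ and $v_\mu=\partial_\mu\phi$, define
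\begin{equation}
\begin{gathered}
\xi=\xi^\mu\theta_\mu,\qquad v=v^\mu\theta_\mu,\qquad e=e^a\theta_a,\qquad p=\nabla v,\qquad q=d\phi\,v,\\
\Omega=\tfrac14R_{jk}{}^{\mu\nu}e^j\theta_\mu e^k\theta_\nu=-S_i\big(B_{ia}\theta_0\theta_a+F_{ia}\hat\theta_a\big).
\end{gathered}
\end{equation}
The forms $e,p,q,\Omega$ are even and commute with everything. Let $\iota$ be the odd derivation with $\iota\theta_\mu=v_\mu$ and $\iota e^i=0$. Then
\begin{equation}
\begin{gathered}
\nabla e=\nabla\Omega=0,\qquad \nabla q=-d\phi\,p,\qquad \nabla p=\iota\Omega=:w,\\
\iota e=-d\phi,\qquad \iota p=dX,\qquad \iota v=-2X .
\end{gathered}
\end{equation}
Let $[\,\cdot\,]$ denote the coefficient of $e^1e^2e^3\theta_0\theta_1\theta_2\theta_3$. For three vector valued one-forms, $[\xi ABC]=\delta^{0ijk}_{\nu\rho\sigma\tau}\xi^\nu A_i^\rho B_j^\sigma C_k^\tau$. In particular $[\xi e^3]=6|\psi|^2$ and $[\xi\Omega e]=\re(\psi^\dagger\sigma_iW_i\psi)$.

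The metric field equations of (\ref{horn}) are given in \cite{kyy}, and in terms of generalised Kronecker deltas in \cite{papallo}. In our notation their normal components, which are the constraints, read
\begin{equation}
[\xi\,\mathcal{C}]=8\pi\,\psi^\dagger(\rho-J_a\sigma_a)\psi, \label{horncons}
\end{equation}
\begin{equation}
\mathcal{C}=\Omega(a_1p+a_2e+a_3q)+b_3p^3+b_2p^2e+b_1pe^2+b_0e^3+q(c_2p^2+c_1pe+c_0e^2),
\end{equation}
with the coefficients
\begin{align}
a_1&=XG_{5X}+f', & a_2&=G_4-2XG_{4X}+XG_{5\phi},\nonumber\\
a_3&=G_{5\phi}-G_{4X}+f'', & b_3&=\tfrac16a_{1X},\quad b_2=\tfrac12a_{2X},\quad c_2=\tfrac12a_{3X},\nonumber\\
b_1&=-\tfrac12(XG_{3X}+G_{4\phi}+2XG_{4\phi X}), & c_1&=\tfrac12(G_{5\phi\phi}-G_{3X}-4G_{4\phi X}),\nonumber\\
b_0&=\tfrac1{12}(G_2-2XG_{2X}-2XG_{3\phi}), & c_0&=-\tfrac14(G_{2X}+2G_{3\phi}+2G_{4\phi\phi}).
\end{align}
Let $\alpha,\beta,\gamma_1,\gamma_2,\gamma_3$ be the values of $b_3,b_2,c_1,c_2,b_{3X}$ at $X=0$. They are functions of $\phi$. From (\ref{signs}) we read off that, up to $O(X^2)$,
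\begin{equation}
\begin{gathered}
a_1=f'+6\alpha X,\qquad a_2=1+2\beta X,\qquad b_2=\beta+3(\gamma_2-\alpha')X,\\
b_1=(\gamma_1-\beta')X,\qquad b_0=-\tfrac13(V+kX),
\end{gathered}
\end{equation}
and that $a_3=f''+2\beta$ and $c_0=-k$ at $X=0$. Taylor's theorem then gives the exact decomposition
\begin{align}
\mathcal{C}={}&\Omega e-\tfrac13Ve^3-k\big(qe^2+\tfrac13Xe^3\big)\nonumber\\
&+\Omega(f'p+f''q)+X^2\mathcal{C}_1+Xq\,\mathcal{C}_2\nonumber\\
&+\gamma_1(qpe+Xpe^2)+\gamma_2(qp^2+3Xp^2e)+\gamma_3Xp^3\nonumber\\
&+\beta(p^2e+2\Omega q+2X\Omega e)-\beta'Xpe^2\nonumber\\
&+\alpha(p^3+6X\Omega p)-3\alpha'Xp^2e , \label{split}
\end{align}
where $\mathcal{C}_1,\mathcal{C}_2$ are polynomials in $e,p,\Omega$ with coefficients smooth in $(\phi,X)$. The first line is the two derivative theory.

\subsection{Reduction of the constraints and positive Hamiltonian}

We write $A\simeq B$ if the components of $A-B$ are Hermitian forms in $(\chi,\lambda)$, with coefficients that are smooth in $(\phi,v)$ and polynomial in $(p,\Omega)$. For forms of top degree we write $A\equiv B$ if this holds up to an exact form, whose bracket is a divergence. Our aim is to show that each of the last four lines of (\ref{split}), multiplied by $\xi$, is $\equiv0$. We need three spinor relations.

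First, put $\zeta=X\xi+(\iota\xi)v$. Using $2\psi\psi^\dagger=\xi^0+\xi^a\sigma_a$ and multiplying out $\Phi\psi\psi^\dagger\Phi$, we find $\zeta_\mu\sigma^\mu=\lambda\lambda^\dagger$. Thus $\zeta\simeq0$, $[\zeta e^3]=-3|\lambda|^2$, and
\begin{equation}
X\xi v=\zeta v\simeq0,\qquad X\xi q=\zeta q\simeq0,\qquad X^2\xi=X\zeta+(\iota\zeta)v\simeq0 . \label{r1}
\end{equation}

Second, put $z_i^\mu=\psi^\dagger\sigma^\mu\chi_i$. For a vector $Y$ let $Y^\star=Y^0\theta_1\theta_2\theta_3+Y^a\theta_0\hat\theta_a$. This is a Hodge dual, so it commutes with $\nabla$. Define the even forms
\begin{equation}
\kappa=\nabla\xi=2e^i(\re z_i^\mu)\theta_\mu,\qquad \eta=2e^i(\im z_i)^\star .
\end{equation}
Since $2X\psi=(\dot\phi-\sigma_aD_a\phi)\lambda$, we have $X\kappa\simeq0$ and $X\eta\simeq0$. Comparing components with $\lambda^\dagger\sigma_a\chi_i=v_0z_i^a+v_az_i^0-\ii\epsilon_{abc}v_bz_i^c$ gives
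\begin{equation}
\kappa v-\iota\eta=2e^i\Big(\re(\lambda^\dagger\sigma_a\chi_i)\,\theta_0\theta_a+\im(\lambda^\dagger\sigma_a\chi_i)\,\hat\theta_a\Big)\simeq0 . \label{r2}
\end{equation}

Third, (\ref{comm}) gives $2\epsilon_{ijk}\nabla_j\im z_k^\mu=2\epsilon_{ijk}\im(\chi_j^\dagger\sigma^\mu\chi_k)+Y_i^\mu$, where $Y_i^\mu=\re(\psi^\dagger\sigma^\mu W_i\psi)$. Explicitly, $Y_i^0=F_{ia}\xi^a$ and $Y_i^a=F_{ia}\xi^0+\epsilon_{abc}B_{ib}\xi^c$. Hence $S_iY_i^\star=-\xi\Omega$, and
\begin{equation}
\nabla\eta\simeq-\xi\Omega . \label{r3}
\end{equation}

The second line of (\ref{split}) is now settled. Its last two terms are covered by (\ref{r1}). Its first term is covered by (\ref{gbid}), because $[\xi\Omega(f'p+f''q)]=\re(\psi^\dagger(\nabla_iU)W_i\psi)$.

For the third line, let $g$ be any function of $\phi$. If $T$ has degree three in the $\theta$'s, then $\xi vT=0$, and applying $\iota$ gives
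\begin{equation}
\xi v\,\iota T+X\xi T=-\zeta T\simeq0 . \label{sch}
\end{equation}
If $\Pi$ is one of $e^2,pe,p^2,\Omega$, then expanding $\nabla(gX\xi v\Pi)$ and using $X\xi v\simeq X\kappa\simeq0$ gives
\begin{equation}
g\,\xi v\,dX\,\Pi\equiv gX\xi p\,\Pi . \label{ibp}
\end{equation}
For $T=e^3$, (\ref{sch}) says that $[\xi(qe^2+\frac13Xe^3)]=|\lambda|^2$. For $T=pe^2$, $p^2e$ and $p^3$, (\ref{sch}) and (\ref{ibp}) give
\begin{equation}
g\,\xi(qpe+Xpe^2)\equiv0,\qquad g\,\xi(qp^2+3Xp^2e)\equiv0,\qquad gX\xi p^3\equiv0 . \label{line3}
\end{equation}
This settles the third line. For $T=\Omega e$ and $\Omega p$ they give
\begin{equation}
g\,\xi vwe\equiv-g\,\xi\Omega(q+Xe),\qquad g\,\xi vwp\equiv-2gX\xi\Omega p . \label{wterms}
\end{equation}

For the last two lines we also need $\eta$. Expanding $\nabla(gX\eta e)$, $\nabla(gX\eta p)$ and $\nabla(g\eta q)$, and using (\ref{r3}) and $X\eta\simeq0$, we get
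\begin{equation}
g\eta\,dX\,e\equiv gX\xi\Omega e,\qquad g\eta\,dX\,p\equiv gX\xi\Omega p,\qquad g\eta\,d\phi\,p\equiv-g\,\xi\Omega q .
\end{equation}
The product $\eta\Pi$ has degree five in the $\theta$'s and vanishes. So by (\ref{r2}), $\kappa v\Pi\simeq(\iota\eta)\Pi=-\eta\,\iota\Pi$. For $\Pi=pe$ and $p^2$ this yields
\begin{equation}
g\,\kappa vpe\equiv-g\,\xi\Omega(q+Xe),\qquad g\,\kappa vp^2\equiv-2gX\xi\Omega p . \label{kterms}
\end{equation}
Finally we expand two exact forms and insert (\ref{line3}), (\ref{wterms}) and (\ref{kterms}):
\begin{align}
0\equiv-\nabla(\beta\xi vpe)&=\beta'\xi qpe+\beta\big(\xi p^2e-\kappa vpe-\xi vwe\big)\nonumber\\
&\equiv\xi\big(\beta(p^2e+2\Omega q+2X\Omega e)-\beta'Xpe^2\big),\\
0\equiv-\nabla(\alpha\xi vp^2)&=\alpha'\xi qp^2+\alpha\big(\xi p^3-\kappa vp^2-2\xi vwp\big)\nonumber\\
&\equiv\xi\big(\alpha(p^3+6X\Omega p)-3\alpha'Xp^2e\big).
\end{align}
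These are exactly the fourth and fifth lines of (\ref{split}).

We have shown that $[\xi\,\mathcal{C}]=[\xi\Omega e]-2V|\psi|^2-k|\lambda|^2+2D_iZ^i-2Q_1$, with $Z^i$ quadratic in $(\psi,\chi)$ and $Q_1$ a Hermitian form in $(\chi,\lambda)$. By (\ref{WN}) and (\ref{horncons}), the identity (\ref{master}) holds with
\begin{equation}
Q=|\chi|^2-|\sigma_i\chi_i|^2+\tfrac12k|\lambda|^2+Q_1(\chi,\lambda).
\end{equation}

To estimate $Z^i$ and $Q_1$ we count derivatives. Give weight one to $v,\chi,\lambda$, weight two to $p,\Omega$, and weight zero to $\psi$, $e$ and the coefficient functions. Each relation used above is homogeneous, and each term in the last four lines of (\ref{split}) has weight at least four. So the terms of $Z^i$ have weight at least three. By (\ref{falloff}) they are $O(r^{-3})$, which is (a). The coefficients of $Q_1$ have weight at least two. Therefore, with
\begin{equation}
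\Delta=\dot\phi^2+|D\phi|^2+|D_iD_j\phi-K_{ij}\dot\phi|+|D_i\dot\phi-K_{ij}D_j\phi|+|F|+|B| ,
\end{equation}
and in a fixed unit of length, we have $|Q_1|\le C(\phi)\Delta\,(|\chi|^2+|\lambda|^2)$ for small $\Delta$, locally uniformly in $\phi$. Here $C$ is a continuous function determined by the Lagrangian. Condition (b) follows when in addition $C\Delta<\min(1,k/2)$ everywhere. The Lemma now gives our main result.

\medskip\noindent\textbf{Theorem 3.} \textit{For every Lagrangian (\ref{horn}) satisfying (\ref{signs}) there is a continuous function $\Delta_0(\phi)>0$, depending only on the Lagrangian, with the following property. If data as in Sec.~II solve the constraints and $\Delta<\Delta_0(\phi)$ at every point of $\Sigma$, then $E\ge|P|$ in every end, and $E=0$ only for a slice of Minkowski space with a constant scalar.}
\medskip

The threshold $\Delta_0$ involves no global quantity, such as a volume or a Poincar\'e constant of $\Sigma$. The theorem therefore applies to data far from flat space, such as complete slices through large black holes.

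\section{Conclusion}

Degeneracy removes the Ostrogradski momenta, but whether the Hamiltonian then has a lower bound is a separate question. We have addressed it for Horndeski theories without any symmetry reduction. When the constraints are contracted with the null vector of a spinor, all their HD terms combine into a divergence and a Hermitian form in $\nabla\psi$ and $\Phi\psi$. At weak coupling this makes the Hamiltonian the non-negative integral (\ref{energy}), with Minkowski space as its only ground state, whatever the signs of the HD couplings. For the Gauss-Bonnet theory studied in \cite{paul} the inequality $\mathcal{A}>0$ is sufficient, while on the whole constraint surface there is no lower bound at all.

Some questions remain. We have not shown that the constants in (\ref{A}) are optimal, nor excluded the case $E=|P|>0$. The data of Theorem 2 are strongly coupled solutions of the constraints, and we make no claim about their evolution. Weak coupling need not be preserved in time either, although for the sign of the conserved energy it is needed on one slice only. It would be interesting to apply the prescription to slices that end on an apparent horizon, and to degenerate theories beyond Horndeski \cite{langlois}.

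\begin{thebibliography}{99}

\bibitem{ostro} M. Ostrogradsky, Mem. Ac. St. Petersbourg \textbf{VI 4} (1850) 385. R. P. Woodard, Lect. Notes Phys. \textbf{720} (2007) 403.

\bibitem{chen} T. Chen, M. Fasiello, E. A. Lim, A. J. Tolley, \textit{``Higher derivative theories with constraints: exorcising Ostrogradski's ghost''} JCAP \textbf{02} (2013) 042.

\bibitem{langlois} D. Langlois, K. Noui, \textit{``Degenerate higher derivative theories beyond Horndeski: evading the Ostrogradski instability''} JCAP \textbf{02} (2016) 034.

\bibitem{degenerate} H. Motohashi, K. Noui, T. Suyama, M. Yamaguchi, D. Langlois, JCAP \textbf{07} (2016) 033. R. Klein, D. Roest, JHEP \textbf{07} (2016) 130. H. Motohashi, T. Suyama, M. Yamaguchi, JHEP \textbf{06} (2018) 133.

\bibitem{horndeski} G. W. Horndeski, \textit{``Second-order scalar-tensor field equations in a four-dimensional space''} Int. J. Theor. Phys. \textbf{10} (1974) 363.

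\bibitem{kyy} T. Kobayashi, M. Yamaguchi, J. Yokoyama, \textit{``Generalized G-inflation''} Prog. Theor. Phys. \textbf{126} (2011) 511.

\bibitem{kanti} P. Kanti, J. Rizos, K. Tamvakis, \textit{``Singularity-free cosmological solutions in quadratic gravity''} Phys. Rev. D \textbf{59} (1999) 083512.

\bibitem{paul} B. Paul, \textit{``Removing Ostrogradski ghost from degenerate gravity theories''} arXiv preprint (February 2017).

\bibitem{ganz} A. Ganz, K. Noui, \textit{``Reconsidering the Ostrogradsky theorem: Higher-derivatives Lagrangians, Ghosts and Degeneracy''} arXiv:2007.01063.

\bibitem{regge} T. Regge, C. Teitelboim, \textit{``Role of surface integrals in the Hamiltonian formulation of general relativity''} Ann. Phys. \textbf{88} (1974) 286.

\bibitem{sy} R. Schoen, S.-T. Yau, Commun. Math. Phys. \textbf{65} (1979) 45; \textbf{79} (1981) 231.

\bibitem{witten} E. Witten, \textit{``A new proof of the positive energy theorem''} Commun. Math. Phys. \textbf{80} (1981) 381.

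\bibitem{nester} J. M. Nester, \textit{``A new gravitational energy expression with a simple positivity proof''} Phys. Lett. A \textbf{83} (1981) 241.

\bibitem{pt} T. Parker, C. H. Taubes, \textit{``On Witten's proof of the positive energy theorem''} Commun. Math. Phys. \textbf{84} (1982) 223.

\bibitem{bt} W. Boucher, Nucl. Phys. B \textbf{242} (1984) 282. P. K. Townsend, Phys. Lett. B \textbf{148} (1984) 55.

\bibitem{nozawa} M. Nozawa, T. Shiromizu, \textit{``Modeling scalar fields consistent with positive mass''} Phys. Rev. D \textbf{89} (2014) 023011.

\bibitem{elder} B. Elder, A. Joyce, J. Khoury, A. J. Tolley, \textit{``A positive energy theorem for $P(X,\phi)$ theories''} Phys. Rev. D \textbf{91} (2015) 064002.

\bibitem{gomes} C. Gomes, O. Bertolami, \textit{``Stability conditions for the Horndeski scalar field gravity model''} arXiv:2012.14429.

\bibitem{hkp} E. Hafemann, E.-A. Kontou, J. A. Procter, \textit{``Positive energy theorem with weakened energy conditions and applications in semiclassical gravity''} arXiv:2612.03733.

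\bibitem{deser} S. Deser, J. Franklin, \textit{``Canonical analysis and stability of Lanczos-Lovelock gravity''} arXiv:1110.6085.

\bibitem{gww} Y. Ge, G. Wang, J. Wu, \textit{``A positive mass theorem in the Einstein-Gauss-Bonnet theory''} arXiv:1211.7305.

\bibitem{shiromizu} T. Shiromizu, S. Ohashi, \textit{``Strictly static spacetimes and positive mass in the Einstein-Gauss-Bonnet theory''} arXiv:1302.3066.

\bibitem{julie} F.-L. Juli\'e, E. Berti, \textit{``$d+1$ formalism in Einstein-scalar-Gauss-Bonnet gravity''} arXiv:2004.00003.

\bibitem{kovacs} \'A. D. Kov\'acs, H. S. Reall, \textit{``Well-posed formulation of Lovelock and Horndeski theories''} Phys. Rev. D \textbf{101} (2020) 124003.

\bibitem{sen} A. Sen, J. Math. Phys. \textbf{22} (1981) 1781.

\bibitem{bc} R. Bartnik, P. T. Chru\'sciel, \textit{``Boundary value problems for Dirac-type equations, with applications''} arXiv:math/0307278.

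\bibitem{beig} R. Beig, P. T. Chru\'sciel, J. Math. Phys. \textbf{37} (1996) 1939.

\bibitem{papallo} G. Papallo, \textit{``On the hyperbolicity of the most general Horndeski theory''} arXiv:1710.10155, Eq.~(28) and Appendix A.

\bibitem{bettoni} D. Bettoni, S. Liberati, Phys. Rev. D \textbf{88} (2013) 084020.

\bibitem{ezquiaga} J. M. Ezquiaga, J. Garc\'ia-Bellido, M. Zumalac\'arregui, Phys. Rev. D \textbf{94} (2016) 024005.

\end{thebibliography}
\end{document}
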